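\documentclass[aps,pre,twocolumn,amsmath,amssymb,amsfonts]{revtex4}

\begin{document}

\title{Recurrence criterion for collision numbers in a gas of hard balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the numbers of collisions of the different pairs in a gas of identical hard balls on a torus. Vidgop and Fouxon conjectured, from a Langevin approximation, that one or two differences of these numbers take every value infinitely often, whereas three or more do not. We derive from the Newtonian dynamics a necessary and sufficient condition for the recurrence of any set of differences. No limit theorem or rate of mixing is assumed. The three collision numbers of a triplet are exactly equal infinitely often if and only if $\sum_n(1+a_n)^{-2}=\infty$, where $a_n$ is their median spread after $n$ collisions. A dispersion of order $t\ln t$ or less therefore suffices, although such a bound remains unproved. For one difference, and for three or more, we prove the conjecture unconditionally. In the latter case the differences escape to infinity at least as a power of time.
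\end{abstract}

\maketitle

A gas of elastic hard balls is one of the few many-body systems whose chaotic behavior can be established from the equations of motion. Ergodicity on a torus was proved by Sinai for two disks \cite{Sinai} and, after a long development, by Sim\'anyi for any number of balls in any dimension \cite{Sim09,Sim13}. The flow also has the Bernoulli property \cite{CH}. Much less is known about fluctuations. The central limit theorem (CLT) was obtained recently for three-dimensional dispersing billiards with finite horizon \cite{Lorentz3}, but we know of no such theorem for three or more balls.

Vidgop and Fouxon \cite{VF} asked how the numbers $N_{ij}(t)$ of collisions between balls $i$ and $j$ compare along a single trajectory, see also \cite{VF2}. They assumed that the correlations of the collision rates decay as $t^{-D/2}$ in dimension $D$, and replaced the differences of the $N_{ij}$ by Brownian motions. This led to a conjecture: one or two differences take any prescribed value infinitely often, up to the finite accuracy of the approximation, while three or more do so only finitely often. In particular, $N_{12}$, $N_{13}$ and $N_{23}$ should equalize again and again.

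The general theory of stationary walks settles little of this. A single difference returns to zero by Atkinson's theorem \cite{Atkinson}. A planar walk is recurrent if it obeys the CLT with the normalization $\sqrt n$ \cite{Conze,Schmidt}, but tightness on that scale is not enough \cite{Dekking}. The normalization $\sqrt{n\ln n}$ was treated for the planar Lorentz gas through a local limit theorem \cite{SV}, which is not available here.

In this paper we obtain an exact criterion. Consider $K\geq3$ identical balls on the cubic torus of dimension $D\geq2$. As usual, the radius is small enough for the interior of the configuration space to be connected. Choose $r$ linearly independent differences $N_{ij}-N_{kl}$, and let $S_n\in\mathbb Z^r$ be their vector after $n$ collisions of the gas. Let $\rho_n$ be its distribution for the equilibrium gas started at a collision, and let $\hat\rho_n(\theta)=\langle e^{i\theta\cdot S_n}\rangle$. Denote by $w_n$ the fraction of the torus $\mathbb R^r/2\pi\mathbb Z^r$ occupied by
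\begin{equation}
\Omega_n=\{\theta:\ |\hat\rho_n(\theta)|^2\geq4/5\}.
\end{equation}
We prove three statements.

(i) If $\sum w_n=\infty$, then on almost every trajectory $S_n$ takes every value in $\mathbb Z^r$ infinitely often, and the ratio of the numbers of visits to any two values tends to one. If $\sum w_n<\infty$, then on almost every trajectory each value occurs finitely often. This is a counterpart of the Chung--Fuchs test for independent steps \cite{CF}.

(ii) For the two differences of a triplet, the first alternative holds if and only if
\begin{equation}
\sum_n(1+a_n)^{-2}=\infty. \label{triplet}
\end{equation}
Here $a_n$ is the median of the spread of $N_{12},N_{13},N_{23}$, the largest minus the smallest, after $n$ collisions.

(iii) For $r=1$ the first alternative always holds. For $r\geq3$ the second always holds, and the vector $S(t)$ of differences at time $t$ eventually satisfies $|S(t)|>t^\gamma$, for every $\gamma<(r-2)/(2r-2)$. For any two differences the first alternative holds if the microcanonical mean of $|S(t)|^2$ is bounded by a nondecreasing function $V(t)\geq1$ with $\int^\infty dt/V(t)=\infty$.

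We begin with the setting. We fix the energy, set the total momentum to zero and factor out the uniform translations. Let $T$ map the state just after a collision to the state just after the next one, and let $\mu$ be its invariant probability measure induced by the microcanonical ensemble. Angular brackets denote averages over $\mu$. The two ensembles have the same null sets of trajectories, and both are invariant under relabeling of the balls. Let $c_n$ be the pair that collides at $T^nx$. We call $\xi=(c_n)_{n\leq0}$ the past and $\eta=(c_n)_{n\geq1}$ the future, and write $\mu^-$ and $\mu^+$ for their laws.

With $M=K(K-1)/2$, let $e(c)\in\mathbb Z^M$ be the unit vector of the pair $c$. The collision numbers form the vector $X_n=e(c_1)+\dots+e(c_n)$, and $S_n=\Pi X_n$ with a linear map $\Pi$ that annihilates $(1,\dots,1)$. Independent differences are the edges of a forest on the set of pairs, so $\Pi\mathbb Z^M=\mathbb Z^r$. We use the maximum norm on $\mathbb Z^r$, and $\|\cdot\|$ is the total variation ($L^1$) norm. Integrals over $\theta$ are normalized, and $C$ denotes various constants.

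We use three known facts about the gas. A trajectory is singular at a grazing or multiple collision. A trajectory segment is called sufficient if the only infinitesimal shift of the positions that leaves its velocities unchanged is the shift along the flow.

(A) The map $T$ is ergodic and completely hyperbolic. Almost every grazing collision, with respect to the hypersurface measure, lies on a trajectory that has no other singularity and whose two halves are both sufficient. This last property combines the Chernov--Sinai Ansatz with the fact that double singularities have codimension two \cite{Sim09,Sim13}.

(B) Up to a null set, the collision space is a countable union of rectangles. A rectangle consists of the intersection points of a family of local stable manifolds with a family of local unstable ones, each member of one family meeting each member of the other once. On a rectangle, $\mu$ lies between two positive multiples of a product of measures on the two families. This is the absolute continuity theorem on sets with uniform hyperbolic estimates \cite{KS}, cf.\ \cite{CH}. The future is constant on local stable manifolds, and the past on local unstable ones.

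(C) The local ergodic theorem holds \cite{SC,KSS,BCST}. We use it in the zig-zag form in which it is proved. A point with a sufficient trajectory and at most one singularity has a neighborhood in which almost any two points are joined by a finite chain of local stable and unstable manifolds. The junctions of the chain can be chosen outside any given null set.

We first translate these facts into properties of the sequence $(c_n)$, on which $T$ acts as the shift. All events below refer to this sequence. By (B), the contribution of a rectangle to the law of $(\xi,\eta)$ lies between two multiples of a product measure. The lower bound shows that its factors have densities with respect to $\mu^-$ and $\mu^+$. Summing over the rectangles, we find
\begin{equation}
d\mu=\psi(\xi,\eta)\,d\mu^-d\mu^+,\qquad \psi\geq b\ \text{ on }A\times B. \label{product}
\end{equation}
Here $b>0$, and $A$ and $B$ are events of positive probability in the past and the future. They are sets on which the two densities of one rectangle are bounded below.

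Next we use the grazing collisions. Let $u$ be a measurable function of the sequence and $f$ a function on the pairs, both with values in a countable abelian group. We claim that
\begin{equation}
u\circ T-u=f(c_1)\ \text{ a.s.}\quad\Longrightarrow\quad f=0. \label{grazing}
\end{equation}
For large $k$, $u$ agrees with probability close to one with a function $u'$ of $c_{1-k},\dots,c_k$. It then agrees with the same probability with $u'\circ T^k-\sum_{j=1}^kf(c_j)$, which depends on the future only. Thus $u$ is almost surely a function of the future, and likewise a function of the past. Outside a null set it is therefore constant on local stable and unstable manifolds. (Reordering finitely many future collisions does not change $u$, so it is immaterial whether simultaneous collisions of disjoint pairs are counted as singular.)

There are configurations in which just one pair touches, and by relabeling this can be any pair $c$. Take a trajectory as in (A) on which $c$ grazes. Let $x$ and $x'$ be the states at the regular collisions just before and just after the grazing, and let $c'$ be the pair colliding at $x'$. By (C), $u$ equals a constant $u_0$ almost everywhere near $x$, and a constant $u_1$ near $x'$. Arbitrarily close to $x$ there is an open set of states for which the two balls miss each other, and an open set for which they hit. The deflection tends to zero in the grazing limit, so both sets arrive near $x'$. The first gives $u_1-u_0=f(c')$ and the second gives $u_1-u_0=f(c)+f(c')$. This proves (\ref{grazing}). Chains of stable and unstable manifolds were applied to a lattice extension of a billiard in \cite{Sim89}.

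We can now show that distant parts of the sequence are independent. For a stationary process with finitely many values, the tail events of the past and of the future coincide up to null sets \cite{RS}. The indicator of a tail event is thus both a function of $\xi$ and a function of $\eta$. By (\ref{product}) it is constant on $A$, so the tail $\sigma$-algebra has an atom. By ergodicity it consists of finitely many atoms, permuted cyclically. Their cyclic index satisfies $u\circ T-u=1$, so by (\ref{grazing}) there is only one atom.

Let $\beta(g)$ be the distance $\|\cdot\|$ between the joint law of $\xi$ and $(c_k)_{k>g}$ and the product of their laws. Since the tail is trivial, the reverse martingale theorem, applied to $\psi(\xi,\cdot)$ for each $\xi$, gives
\begin{equation}
\beta(g)\to0\quad\text{as }g\to\infty. \label{beta}
\end{equation}
This is the weak Bernoulli property, reached by a classical route, cf.\ \cite{Ledrappier,Berbee}.

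We next show that the collision numbers can be changed locally. Let $O_{j,n}$ be the collection of the $c_k$ with $k\leq j$ or $k>n-j$, and put $O_n=O_{0,n}$. For two words $v,v'$ of length $\ell$, let $P,P'$ be their conditional probabilities of appearing as $c_1\dots c_\ell$, given $O_\ell$. If $\langle\min(P,P')\rangle>0$, we call the vector $X_\ell(v')-X_\ell(v)$ a switch. We claim that the group $\Gamma$ generated by the switches consists of all integer vectors whose components sum to zero.

Denote reduction modulo $\Gamma$ by a bar, and let $\mathcal F_n$ be generated by $(c_k)_{k>n}$. Suppose that, on a set of positive measure, two words of length $n$ both have positive conditional probability given $\mathcal F_n$ of appearing together with $B$. By (\ref{product}) both remain possible when a past in $A$ is also given, so they define a switch. Hence $\bar X_n$ coincides on $B$ with an $\mathcal F_n$-measurable variable $Y_n$.

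The equality $Y_{n+1}=Y_n+\bar e(c_{n+1})$ is an $\mathcal F_n$-measurable event containing $B$. It therefore holds wherever $\mu(B|\mathcal F_n)>0$. Since $\mu(B|\mathcal F_n)\to\mu(B)$, the sequence $Y_n-\bar X_n$ almost surely stabilizes at some value $u$. For all large $n$,
\[
u\circ T-u-\bar e(c_1)=Y_n\circ T-Y_{n+1}.
\]
The left side is thus a tail variable, hence a constant. By (\ref{grazing}), $\bar e(c)$ is the same for all pairs $c$, which proves the claim. We put $L=\Pi\Gamma$. This lattice contains $M\mathbb Z^r$, and for each $n$ all values of $S_n$ lie in one coset of $L$.

Applying a switch at a random place smooths the distribution of $S_n$. For every $z\in L$,
\begin{equation}
\|{\rm Law}(S_n+z,O_n)-{\rm Law}(S_n,O_n)\|\to0. \label{shift}
\end{equation}
The vectors with this property form a group, so we may assume that $z$ is the image of a switch. Put
\[
\phi=\frac{1_{\{c_1\dots c_\ell=v\}}\min(P,P')}{P\,\langle\min(P,P')\rangle},
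\]
and define $\phi'$ in the same way from $v'$. Both have mean one. Let $|\Phi|\leq1$ and $0\leq k\leq n-\ell$. Conditioning on all collisions outside $(k,k+\ell]$ gives
\[
\langle\Phi(S_n+z,O_n)\,\phi\circ T^k\rangle=\langle\Phi(S_n,O_n)\,\phi'\circ T^k\rangle .
\]
We average over $k$. The averages of $\phi\circ T^k$ and $\phi'\circ T^k$ tend to one in $L^1$, and (\ref{shift}) follows.

As a consequence, for fixed $j$ the variable $S_n$ becomes independent of $O_{j,n}$ in total variation as $n\to\infty$. Loss of memory of this kind was studied by Berbee \cite{Berbee}. To prove it, let $S'$ be the contribution of the collisions $j+g<k\leq n-j-g$. The law of $(S',O_{j,n})$ is within $2\beta(g)$ of a product law. The remainder $S_n-S'$ is a function of $O_{j+g,n}$ with values in a fixed finite subset of one coset of $L$. By (\ref{shift}), applied to the inner block, it can be replaced by a constant with an error $o(1)$. It remains to let $g\to\infty$.

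We use this independence in two forms. First, there are $\epsilon_n\to0$ with $\|\rho_{n+k}-\rho_n*\rho_k\|\leq\epsilon_n$ for all $k$, so that
\begin{equation}
\|\rho_N-\rho_n^{*q}*\rho_{N-qn}\|\leq q\epsilon_n,\qquad N\geq qn. \label{conv}
\end{equation}
Second, for any events $F$ and $F'$,
\begin{equation}
\|\mu(F,\,S_n=\cdot\,,\,T^{-n}F')-\mu(F)\mu(F')\rho_n\|\to0, \label{ends}
\end{equation}
where commas denote intersections. To get (\ref{ends}), approximate $F$ and $F'$ by events that depend on finitely many collisions, and use (\ref{beta}).

Nothing is known about the rates in these limits. We shall therefore compare only times whose ratio is fixed, and then iterate or sum the resulting inequalities. Fix $q$. Since $\sqrt{4/5}>e^{-1/5}$, Eq.~(\ref{conv}) gives for all large $n$
\begin{equation}
|\hat\rho_n(\theta)|^q\geq e^{-1/5}\quad\text{for }\theta\in\Omega_N,\ N\geq qn. \label{root}
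\end{equation}
With an independent copy $S_n'$ of $S_n$ we have
\[
y_n(\theta)\equiv1-|\hat\rho_n(\theta)|^2=\tfrac12\langle|1-e^{i\theta\cdot(S_n-S_n')}|^2\rangle,
\]
so $\sqrt{y_n}$ is subadditive in $\theta$. By (\ref{root}), $y_n\leq2/(5q)$ on $\Omega_N$. Write $k\Omega$ for the set of sums of $k$ elements of $\Omega$. For fixed $k$ and large $n$ we obtain
\begin{equation}
k\Omega_N\subset\Omega_n,\qquad N\geq2k^2n. \label{sumset}
\end{equation}
The use of such sums of level sets goes back to Hal\'asz \cite{Halasz}.

Let $L^\perp$ be the finite group of those $\theta$ for which $e^{i\theta\cdot z}=1$ on $L$. The function $|\hat\rho_n|$ is $L^\perp$-periodic. By (\ref{shift}), $|\hat\rho_n(\theta)|\,|1-e^{i\theta\cdot z}|\to0$ uniformly in $\theta$ for each $z\in L$. Thus for large $n$ the set $\Omega_n$ is the disjoint union of the $L^\perp$-translates of a compact neighborhood $E_n$ of zero, whose radius $R_n$ tends to zero. We regard $E_n$ as a subset of $\mathbb R^r$. Its volume $|E_n|$ is a fixed multiple of $w_n$. The inclusion (\ref{sumset}) becomes $kE_N\subset E_n$, and so $R_N\leq R_n/k$. Iteration gives $R_n=O(n^{-\ln k/\ln(2k^2)})$. As $k$ is arbitrary,
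\begin{equation}
w_n=O(n^{-\alpha})\quad\text{for every }\alpha<r/2. \label{wdecay}
\end{equation}

The volumes $w_n$ control the height of $\rho_n$ once its peaks are cut off. For $0<\kappa<1$ define $h_n$ and $\sigma_n$ by
\[
\sum_m(\rho_n(m)-h_n)_+=\kappa,\qquad\sigma_n=\min(\rho_n,h_n).
\]
Parseval's identity gives $\int|\hat\sigma_n|^2\leq h_n$. Choose $j$ with $\kappa^j+j\kappa^{j-1}\leq\kappa/2$, and take $q>j$. In $\rho_n^{*q}*\rho_{N-qn}$ write each of the first $j$ factors as $\sigma_n+(\rho_n-\sigma_n)$, and expand. The terms with at most one factor $\sigma_n$ have total mass at most $\kappa/2$. Every other term is bounded pointwise by
\[
\int|\hat\sigma_n|^2|\hat\rho_n|^{q-j}\leq w_n+(4/5)^{(q-j)/2}h_n.
\]
Fix a sufficiently large $q$ and put $n=\lfloor N/q\rfloor$. Once $q\epsilon_n\leq\kappa/2$, Eq.~(\ref{conv}) gives
\[
h_N\leq2^jw_n+\tfrac12(2q)^{-r}h_n.
\]
Each $n$ corresponds to $q$ values of $N$, and $n\geq N/(2q)$. Summation, and induction with (\ref{wdecay}), give respectively
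\begin{equation}
\sum_{n\leq N}h_n\leq C+C\sum_{n\leq N}w_n,\qquad h_n=O(n^{-\alpha}), \label{height}
\end{equation}
with constants that depend on $\kappa$.

We now prove the transient half of (i). Let $\psi_j$ be the conditional probability of the observed word $c_1\dots c_j$ given the past, divided by its unconditional probability. Under $\mu^-\times\mu^+$ this is a nonnegative martingale, so it is almost surely bounded. By (\ref{product}) it is also bounded almost surely under $\mu$. Let $\Lambda_\ell$ be the event that $\psi_j\leq C_1$ for all $j\leq\ell$, where $C_1\geq1$ is so large that $\mu(\Lambda_\infty)>1/2$.

Let $I_n$ be the set of integers in $[n/3,2n/3]$, and fix $n_0\geq12$. For $n\geq n_0$ this set has at least $n/4$ elements. Let $G_n$ be the event that, for every $n'$ with $n_0\leq n'\leq n$, at least half of the events $T^{-k}\Lambda_{n'-k}$ with $k\in I_{n'}$ occur. The events $G_n$ decrease, and $G_n$ depends only on the collisions up to the $n$th. By the ergodic theorem, almost every sequence belongs to $G=\bigcap G_n$ for some $n_0$.

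Put $p_n=\sup_m\mu(G_n,S_n=m)$. For $n\geq n_0$,
\[
1_{G_n}\leq\frac8n\sum_{k\in I_n}1_{G_k}\,1_{T^{-k}\Lambda_{n-k}}.
\]
Given the collisions up to the $k$th, the probability that $T^{-k}\Lambda_{n-k}$ occurs and $S_n-S_k=m'$ is at most $C_1\rho_{n-k}(m')$. We split $\rho_{n-k}$ into a part bounded by $h_{n-k}$ and a part of mass $\kappa$. Since $I_n$ is symmetric under $k\to n-k$, this yields
\begin{equation}
p_n\leq\frac{8C_1}{n}\sum_{k\in I_n}(h_k+\kappa p_k). \label{renewal}
\end{equation}
For each $k$, the sum of $1/n$ over those $n$ with $k\in I_n$ is at most two. Choosing $\kappa=3^{-r}/(32C_1)$, we find
\[
\sum_{n\leq N}p_n\leq n_0+16C_1\sum_{n\leq N}h_n+\frac12\sum_{n\leq N}p_n.
\]
If $\sum w_n<\infty$, then $\sum p_n<\infty$ by (\ref{height}). By the Borel--Cantelli lemma, each value is taken finitely often almost surely on $G$. As $n_0$ is arbitrary, this holds almost surely.

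For $r\geq3$ the series $\sum w_n$ converges by (\ref{wdecay}). Moreover, induction in (\ref{renewal}) gives $p_n=O(n^{-\alpha})$ for every $\alpha<r/2$. If $0<(r-1)\gamma<r/2-1$, the sum $\sum_kk^{-\gamma}1_{\{|S_k|\leq2k^\gamma\}}$ then has a finite mean on $G$. A collision changes $|S_n|$ by at most one. Hence whenever $|S_n|\leq n^\gamma$, the terms with $n\leq k\leq n+n^\gamma$ contribute at least $2^{-\gamma}$, and this can happen only finitely often. The number of collisions grows linearly with time, so the escape rate in (iii) follows.

We turn to the recurrent half of (i). Assume that $\sum w_n=\infty$, and suppose that the event $H$ that $S_k\neq0$ for all $k\geq1$ has positive probability. Following the last-visit argument of \cite{DE}, let
\[
\lambda_N=\mu(S_N=0,\,T^{-N}H).
\]
These events are disjoint, so $\sum\lambda_N\leq1$. Take $\kappa=1/2$, $\nu=K!$ and $0<s<1$. We shall obtain a contradiction by estimating
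\begin{equation}
J_n=\sum_{q\geq0}s^q(\sigma_n^{*\nu}*\rho_n^{*\nu q})(0)=\int\frac{\hat\sigma_n^\nu}{1-s\hat\rho_n^\nu} \label{J}
\end{equation}
from above and from below.

For the upper bound, fix $q$ and put $N=\nu(q+1)n$. The convolution in (\ref{J}) has the form $\sigma_n*\sigma'$, where $\sigma_n\leq\rho_n$, $\sigma'\leq\rho_n^{*(\nu q+\nu-1)}$, and both factors are bounded by $h_n$. Apply (\ref{product}) with the origin of time moved to the $n$th collision. It gives $\lambda_N\geq b\,(\chi*\chi')(0)$, where
\begin{align*}
\chi(m)&=\mu(S_n=m,\,T^{-n}A),\\
\chi'(m)&=\mu(B,\,S_{N-n}=m,\,T^{-(N-n)}H).
\end{align*}
Replace $\sigma_n$ by its minimum with $\chi/\mu(A)$, and $\sigma'$ by its minimum with $\chi'/[\mu(B)\mu(H)]$. By (\ref{conv}) and (\ref{ends}), each factor changes by $o(1)$ in norm. Because the other factor is bounded by $h_n$, the convolution at zero changes by $o(h_n)$. Thus $(\sigma_n*\sigma')(0)\leq C\lambda_N+o(h_n)$. If $s^{Q+1}\leq1-s$, the terms of (\ref{J}) with $q>Q$ add up to at most $h_n$. For such fixed $s$ and $Q$, and all large $n$,
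\begin{equation}
J_n\leq C\sum_{q=0}^Q\lambda_{\nu(q+1)n}+2h_n. \label{upper}
\end{equation}

For the lower bound we must control the phase of $\hat\rho_n$, and here we use the symmetry between the balls. Write $\hat\rho_n(\theta)=(1-\delta)e^{i\varphi}$ with $0\leq\delta\leq1$. Let $Z_1,\dots,Z_\nu$ be the values of $e^{i\theta\cdot S_n-i\varphi}$ on the $\nu$ relabelings of a trajectory. Then $\langle Z_j\rangle=1-\delta$ and $\langle|Z_j-1|^2\rangle=2\delta$. The sum of $X_n$ over all relabelings has equal components, so $\prod Z_j=e^{-i\nu\varphi}$. For numbers of modulus one, telescoping gives
\[
\Big|\prod_jZ_j-1-\sum_j(Z_j-1)\Big|\leq\sum_{j<k}|Z_j-1||Z_k-1|.
\]
Averaging, we find $|e^{i\nu\varphi}-1|\leq\nu^2\delta$, and hence $|1-\hat\rho_n^\nu|\leq2\nu^2\delta$. The denominator $W=1-s\hat\rho_n^\nu$ therefore satisfies
\[
1-s|\hat\rho_n|\leq{\rm Re}\,W\leq|W|\leq2\nu^2(1-s|\hat\rho_n|).
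\]
In particular ${\rm Re}(1/W)\geq1/(2\nu^2|W|)$. We also have $|e^{-i\varphi}\hat\sigma_n-1/2|\leq\sqrt{2\delta}$, so the numerator tends to $2^{-\nu}$ uniformly as $\delta\to0$.

Consequently there are $b_0,\delta_0>0$, depending on $K$ only, such that the real part of the integrand in (\ref{J}) is at least $b_0\sum_{q\geq0}s^q|\hat\rho_n|^q$ where $\delta\leq\delta_0$. Elsewhere the modulus of the integrand is at most $|\hat\sigma_n|^2/\delta_0$. Let $q_0=\lceil1/\delta_0\rceil$, $q_0\leq q\leq Q$ and $N\geq qn$. By (\ref{root}), for large $n$ we have $\delta\leq\delta_0$ and $|\hat\rho_n|^q\geq1/2$ on $\Omega_N$. Averaging over $q$ consecutive values of $N$, we obtain
\begin{equation}
J_n\geq\frac{b_0}2\sum_{q=q_0}^Q\frac{s^q}q\sum_{N=qn}^{qn+q-1}w_N-\frac{h_n}{\delta_0}. \label{lower}
\end{equation}

Now sum (\ref{upper}) and (\ref{lower}) over all large $n\leq n_1$, divide by $\sum_{n\leq n_1}w_n$, and let $n_1\to\infty$. The terms with $\lambda$ disappear, since their sum is bounded. The terms with $h_n$ are controlled by (\ref{height}). We are left with
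\[
\sum_{q=q_0}^Q\frac{s^q}{q}\leq C,
\]
where $C$ depends on neither $s$ nor $Q$. This is false for $s$ close to one and $Q$ large. Hence $\mu(H)=0$, and by stationarity every value that occurs once occurs infinitely often.

To complete (i), we show that all values occur. The map $(c,m)\mapsto(Tc,m+S_1)$, where $c$ now denotes the whole sequence, is conservative by what we just proved. Fix $m_0$ and a positive weight $\omega$ on $\mathbb Z^r$ with sum one. By Hopf's ratio ergodic theorem \cite{Aaronson}, the limit
\[
U(c,m)=\lim_{N\to\infty}\frac{\sum_{n\leq N}1_{\{m+S_n=m_0\}}}{\sum_{n\leq N}\omega(m+S_n)}
\]
exists, is invariant, and satisfies $\sum_m\omega(m)\langle U(\cdot,m)\rangle=1$. It depends on the future only. By invariance it is, for every $n$, a function of $S_n$ and $(c_k)_{k>n}$. The loss of memory and (\ref{beta}) show that it is independent of $c_1,\dots,c_j$ for every $j$, so it depends on $m$ alone. The steps $\Pi e$ generate $\mathbb Z^r$, and invariance then gives $U=1$. This holds for every $m_0$, and (i) is proved.

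It remains to express the criterion through the size of the differences. The definition of $h_n$ gives
\begin{equation}
\mu(|S_n|\leq R)\leq\kappa+(2R+1)^rh_n. \label{ball}
\end{equation}
By (\ref{height}), the divergence of $\sum h_n$ for one $\kappa$ implies that of $\sum w_n$. For $r=1$ we take $R=n$ in (\ref{ball}) and obtain recurrence. For a triplet we take $\kappa=1/4$ and $R=a_n$, and see that (\ref{triplet}) is sufficient.

To prove that (\ref{triplet}) is necessary, choose Euclidean coordinates in which the cyclic relabeling of the triplet rotates $S_n$ by $2\pi/3$, and dual coordinates for $\theta$. For large $N$, the set $E_N$ is invariant under this rotation and under $\theta\to-\theta$. Put $k=900$, $q=50k^2$ and $n=\lfloor N/q\rfloor$, so that $5kE_N\subset E_n$. Let $\theta_1$ be a point of $E_N$ at the maximal distance $R$ from zero, and let $\theta_2$ be its rotation. They span a triangular lattice $\mathcal L$. Let $\tilde E$ be the image of $E_N$ in the torus $\mathbb R^2/\mathcal L$. A coset of $\mathcal L$ has at most nine points in a disk of radius $R$, so $|\tilde E|\geq|E_N|/9$.

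We use the Macbeath--Kneser inequality \cite{Kneser}: the sum of two nonempty compact subsets of a torus either is the whole torus or has at least the sum of their areas. Suppose first that $k\tilde E$ is not the whole torus, so that $|k\tilde E|\geq k|\tilde E|$. The set $E_n$ contains the translates of $kE_N$ by $j_1\theta_1+j_2\theta_2$ with $0\leq j_1,j_2<k$. It therefore has at least $k^2$ points above each point of $k\tilde E$, and $|E_n|\geq k^3|E_N|/9$.

Suppose instead that $k\tilde E$ is the whole torus. Then every $\theta$ of length at most $R$ is the sum of a point of $kE_N$ and a vector $j_1\theta_1+j_2\theta_2$ of length at most $2kR$. Since $j_1^2-j_1j_2+j_2^2\geq(|j_1|+|j_2|)^2/4$, we have $|j_1|+|j_2|\leq4k$. Thus $E_n$ contains the disk of radius $R$, and on this disk
\[
\langle1-\cos\theta\cdot(S_n-S_n')\rangle\leq1/5.
\]
The average of $\cos\theta\cdot z$ over the disk is at most $1/2$ when $z$ has length at least $4/R$. Hence $S_n$ and $S_n'$ are within $4/R$ of each other with probability at least $3/5$. Some disk of radius $4/R$ then contains $S_n$ with probability at least $3/5$. Its rotation by $2\pi/3$ has the same probability, so the two disks intersect, and their centers are within $C/R$ of zero. Therefore $a_n\leq C/R$, and $|E_N|\leq\pi R^2\leq C(1+a_n)^{-2}$.

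In both cases
\begin{equation}
|E_N|\leq9k^{-3}|E_n|+C(1+a_n)^{-2}.
\end{equation}
Each $n$ corresponds to $q$ values of $N$, and $9q/k^3=1/2$. Summing over $N$, we see that $\sum w_n$ converges whenever the series in (\ref{triplet}) does. This proves (ii).

Finally we prove the assertion of (iii) for $r=2$. By Chebyshev's inequality, $|S(t)|\leq2\sqrt{V(t)}$ with microcanonical probability at least $3/4$. Consider the events that the free flight at time zero lasts longer than $\ell$, that the flight at time $t$ does, and that more than $\ell t$ collisions occur by time $t$. For a large $\ell$, independent of $t$, each has probability at most $1/12$. The microcanonical measure is $d\mu\,dt'/\bar\tau$, where $t'$ is the time since the last collision and $\bar\tau$ is the mean free time. Discarding the three events and integrating over $t_0\leq t\leq2t_0$, we get
\[
\frac{t_0}2\leq\frac{\ell^2}{\bar\tau}\sum_{0\leq n\leq2\ell t_0}\mu\big(|S_n|\leq2\sqrt{V(2t_0)}\big).
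\]
We bound the terms with $n<\kappa t_0$ by one, and the others by (\ref{ball}). For a small fixed $\kappa$ and all large $t_0$ this gives
\[
\sum_{\kappa t_0\leq n\leq2\ell t_0}h_n\geq\frac{t_0}{CV(2t_0)}.
\]
As $t_0$ runs through the powers of two, each $n$ is counted a bounded number of times. Thus $\int^\infty dt/V=\infty$ implies $\sum h_n=\infty$, and the proof of (iii) is complete.

We have shown that the recurrence of collision numbers is decided by their distributions at single times. For one difference, and for three or more, this settles the conjecture of \cite{VF} for any number of balls and in any dimension $D\geq2$. For two differences, the decay of correlations assumed in \cite{VF} gives a dispersion of order $t$ for $D=3$ and $t\ln t$ for $D=2$. By (iii), either bound alone implies recurrence. No Gaussian or Langevin approximation is needed, and the equality of the collision numbers is exact.

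We have not proved that the series (\ref{triplet}) diverges, so the recurrence for a triplet is not established unconditionally. By (ii), that estimate cannot be avoided, since it is equivalent to the conjecture. A failure of recurrence would require the median spread to exceed every multiple of $\sqrt{n\ln n}$ along a subsequence. An upper bound of this order on the fluctuations is the remaining problem.

\end{document}
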